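\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Projected weak-coupling state and the exact low-density expansion\\ of the phase boundaries in the one-dimensional $t$-$J$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-dimensional $t$-$J$ model is studied analytically at low electron density $n$. Near $J=2t$ its low-lying states are Gutzwiller projections of the states of a weakly interacting Fermi gas, which we treat to third order in perturbation theory. With $k=\pi n/2$, the spin gap opens at $J/t=2+k^2+(7/\pi^2-1/4)k^4$, and the correlation exponent $K_\rho$ passes through 1 at $J/t=2+k^2-2k^3/\pi+(1/\pi^2-1/4)k^4$, both up to terms of order $k^5$. A gapless superconducting phase of width $\simeq\pi^2n^3t/4$ therefore separates the repulsive Tomonaga-Luttinger liquid from the Luther-Emery liquid at every small density. The exponent $K_\rho$ and the exponentially small spin gap, including its prefactor, are also obtained in closed form.
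\end{abstract}

\maketitle

\section{INTRODUCTION}

The $t$-$J$ model was put forward as a description of the copper-oxide superconductors~\cite{ZR}. In one dimension (1D) it offers a simple setting in which to ask how an exchange interaction binds electrons into pairs.

The outline of the 1D phase diagram is well established~\cite{OLSA,HM93,Chen93}. For small $J/t$ the ground state is a Tomonaga-Luttinger liquid (TLL) with correlation exponent $K_\rho<1$. Pairing correlations become dominant on a line $J=J_K(n)$, where $K_\rho=1$. A spin gap opens on a second line $J=J_s(n)$, and at still larger $J/t$ the system phase separates. The model is integrable at $J=0$ and $J=2t$, but at nonzero density neither line lies there.

Both lines have therefore been located numerically, and the estimates of $J_s$ differ widely. Kobayashi, Ohe, and Iguchi~\cite{KOI} compared a trial function based on the Bethe ansatz with a correlated singlet-pair state. At $n=0.2$ they found the spin-gap phase for $2.8\le J/t\le3.2$. A projection method gave $J_s\approx2.3t$ at $n=1/6$~\cite{HM93}. Nakamura, Nomura, and Kitazawa~\cite{NNK} located $J_s$ from a singlet-triplet level crossing on rings of up to 30 sites, and obtained a much larger spin-gap region. The density-matrix renormalization group (DMRG) gives a region between the variational and the level-crossing ones~\cite{MMM}.

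On the analytic side, the two-electron problem fixes the end point $J=2t$ at $n=0$. Nakamura~\cite{Nak} related this problem to the level crossing, and discussed the agreement of $J_s$ with $J_K$ at low density. The two-electron problem cannot separate these lines. To our knowledge, no many-body correction to either has been calculated.

In this paper we calculate both lines through order $n^4$. We write the wave function as the Gutzwiller projection of an auxiliary state. For $J-2t=O(n^2)$ the auxiliary state describes a Fermi gas with a dimensionless coupling of order $n$, so that the density itself is the expansion parameter and nothing has to be optimized or fitted. The boundaries are given in Eqs.~(\ref{Js}) and (\ref{JK}), the exponent in Eq.~(\ref{K}), and the spin gap in Eq.~(\ref{gap}).

The derivation is a systematic many-body expansion, combined with the standard low-energy theory of 1D electrons. The coefficients are exact within this framework. The remainders are estimated by power counting, and we do not give mathematically rigorous bounds on them.

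Section II introduces the wave function and the effective interaction. The scattering amplitudes are calculated in Secs.~III\,A and III\,B. The correlation exponent follows in Sec.~III\,C and the phase diagram in Sec.~III\,D. Section IV contains a summary and a comparison with the numerical work.

\section{WAVE FUNCTION AND EFFECTIVE INTERACTION}

We consider
\begin{equation}
H=P_d\Big[H_0+J\sum_i\big({\bf S}_i\cdot{\bf S}_{i+1}-\tfrac14n_in_{i+1}\big)\Big]P_d ,\qquad
H_0=-t\sum_{i\sigma}(c^\dagger_{i\sigma}c_{i+1\sigma}+{\rm H.c.}),
\end{equation}
where $P_d$ removes doubly occupied sites. We set $t=1$ and define
\begin{equation}
k=\frac{\pi n}{2},\qquad \epsilon=J-\frac{2}{\cos k}.
\end{equation}
Throughout the paper $k\ll1$ and $\epsilon=O(k^2)$. Powers of $\ln k$ are not displayed in error estimates.

Let $b_i=c_{i\dn}c_{i\up}$ and $\Delta_i=(c_{i+1\dn}c_{i\up}-c_{i+1\up}c_{i\dn})/\sqrt2$. On the unconstrained Fock space we introduce
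\begin{equation}
H'=H_0+\sum_i\Delta_i^\dagger\big[\sqrt2\,(b_i+b_{i+1})-J\Delta_i\big].
\label{Hp}
\end{equation}
The last term is the exchange interaction. Since
$\sqrt2\Delta_i^\dagger b_i=\sum_\sigma c^\dagger_{i+1\sigma}c_{i\sigma}n_{i,-\sigma}$,
the terms containing $b$ cancel every hop out of a doubly occupied site. Thus $H'$ never removes a double occupancy, and
\begin{equation}
P_dH'=HP_d .
\end{equation}
If $\Phi$ is an eigenvector of $H'$, then $\psi=P_d\Phi$ is, unless it vanishes, an eigenstate of $H$ with the same energy. The operator $H'$ is the adjoint of Shastry's non-Hermitian representation of the $t$-$J$ model~\cite{Shastry}, which is analogous to Dyson's representation of spins~\cite{Dyson}.

The interaction in Eq.~(\ref{Hp}) is purely two-body. Let an incoming pair $(p\up,q\dn)$ have total momentum $K=p+q$ and relative momentum $\kappa=(p-q)/2$, and let the outgoing relative momentum be $\kappa'$. The vertex is $2\cos\kappa'\,[2\cos(K/2)-J\cos\kappa]$. For momenta of order $k$ this becomes
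\begin{equation}
U(p,q)=-2(\epsilon+k^2+pq)+O(k^4),
\label{U}
\end{equation}
which depends only on the incoming momenta. Since the Fermi velocity is $2k$, the dimensionless coupling is of order $k$. In zeroth order $\Phi$ is the Fermi sea and $\psi$ is the Gutzwiller function.

Scattering into states of high momentum can still generate local vertices. We therefore pass to a continuum theory and fix its vertices from exact few-electron solutions, in the usual way for dilute Fermi gases~\cite{HF}. The continuum theory has dispersion $p^2$ and the contact vertex (\ref{U}) between opposite spins. We use dimensional regularization: the integral of a polynomial over all momenta is zero, and a $1/p$ tail is integrated symmetrically.

Consider first two electrons. On the lattice a triplet pair is not scattered. A singlet pair has the relative wave function $\cos(\kappa r+\vartheta)$ for $r\ge1$, and the Schr\"odinger equation at $r=1$ gives
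\begin{equation}
\tan\vartheta=\frac{J\cos\kappa-2\cos(K/2)}{J\sin\kappa}.
\label{shift}
\end{equation}
In the continuum theory all principal-value loops vanish, so $\tan\vartheta=-U(p,q)/4\kappa$. This agrees with Eq.~(\ref{shift}) up to a relative correction $O(k^2)$. At the Fermi momenta $(k,-k)$, Eq.~(\ref{shift}) vanishes exactly when $\epsilon=0$. Including the terms of fourth order in the momenta, the amplitude there is thus
\begin{equation}
U_0=-2\epsilon\,[1+O(k^2)].
\label{U0}
\end{equation}

We need the amplitudes at finite density through order $k^4$. A diagram of $m$th order in $U$ is $O(k^{m+1})$, so three orders are required. The other vertices enter as follows.

(i) Terms of fourth order in the momenta, in the dispersion or in the two-body vertex, change a diagram by a relative amount $O(k^2)$. They matter only in first order, where Eq.~(\ref{U0}) includes them.

(ii) The Pauli principle requires a three-body vertex to contain at least two momenta. There is one such vertex, $W\sum_\sigma O_\sigma^\dagger O_\sigma$, where $O_\sigma=c_\up c_\dn\partial_xc_\sigma$. It contributes at order $Wk^3$ and must be determined. It is enough to do so at $J=2$, because $J-2=O(k^2)$.

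(iii) Vertices with an odd number of momenta are forbidden by reflection symmetry. Higher three-body vertices contribute $O(k^5)$, and four-body vertices $O(k^6)$.

To find $W$, take two up electrons with momenta $a,b$ and one down electron with momentum $c$ on a ring of $L$ sites. A generic twist $\varphi$ for the down spin removes degeneracies. At order $k^2/L^2$, the part of the energy involving all three electrons consists of a term proportional to $W(a-b)^2$ and of the Pauli blocking of the second-order sum. At $J=2$, where $U=-2pq$, the blocking term is $w/L^2$ with
\begin{equation}
w=\frac{U(a,c)\,U(b,a+c-b)}{2(b-a)(b-c)}+(a\leftrightarrow b)=-\frac{2abc\,(a+b-c)}{(a-c)(b-c)} .
\label{w}
\end{equation}

The exact lattice energy at $J=2$ follows from the Bethe equations~\cite{Lai},
\begin{equation}
e^{ip_jL}=\frac{u_j-\Lambda+i/2}{u_j-\Lambda-i/2},\qquad \prod_je^{ip_jL}=e^{i\varphi},\qquad u_j=\tfrac12\cot\frac{p_j}{2}.
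\end{equation}
For small momenta the $u_j\simeq1/p_j$ are far apart, and $\Lambda$ lies within $O(1)$ of $u_c$. Hence $a$ is shifted by $\theta_a/L$, where $\theta_a=-ac/(a-c)$ is evaluated at the shifted momenta. Likewise $b$ is shifted by $\theta_b/L$, and $c$ by $-(\theta_a+\theta_b)/L$. The offset $\Lambda-u_c$ adds to $\theta_a$ a term of order $k^2$, which at that order does not depend on $b$. The part of $L^2(a^2+b^2+c^2)$ involving all three electrons is therefore
\begin{equation}
2\theta_a\theta_b-2(a-c)\theta_b\,\partial_c\theta_a-2(b-c)\theta_a\,\partial_c\theta_b
=-\frac{2abc\,(a+b-c)}{(a-c)(b-c)} .
\end{equation}
This equals Eq.~(\ref{w}), and so $W=0$. The agreement of the pole terms, which no choice of $W$ could repair, is a check on the continuum theory. To the order we need, the vertex (\ref{U}) is the entire interaction.

\section{CALCULATION AND RESULTS}

Place two electrons at $\pm k$, just outside a filled sea on a large ring. We write the effective matrix elements for this pair as $\Gamma_f/L$ and $\Gamma_x/L$, with
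\begin{equation}
\Gamma_f:\ (k\up,-k\dn)\to(k\up,-k\dn),\qquad
\Gamma_x:\ (k\up,-k\dn)\to(-k\up,k\dn).
\end{equation}
They are the forward and backward amplitudes $g_2$ and $g_1$ of Ref.~\cite{Solyom}. By spin symmetry the singlet and triplet amplitudes are $\Gamma_f+\Gamma_x$ and $\Gamma_f-\Gamma_x$.

We use two standard results. First, the spin sector is governed by $y=\Gamma_x/\pi v_s$, where $v_s$ is the spin velocity. As the logarithmic length scale $l$ grows, this coupling flows as~\cite{Solyom,NNK}
\begin{equation}
dy/dl=-y^2-y^3/2 .
\label{RG}
\end{equation}
The spin sector is gapless for $y\ge0$ and gapped for $y<0$. The condition $\Gamma_x=0$ is the level-crossing criterion of Ref.~\cite{NNK}.

Second, adding $N_R$ right movers and $N_L$ left movers costs, apart from a linear term, the energy~\cite{Haldane,Schulz}
\begin{equation}
\frac{\pi}{4L}\big[v_N(N_R+N_L)^2+v_J(N_R-N_L)^2\big],\qquad K_\rho^2=\frac{v_J}{v_N}.
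\end{equation}
The coefficient of $N_RN_L$ is the spin average $(2\Gamma_f-\Gamma_x)/2L$ of the pair energy. Therefore
\begin{equation}
K_\rho^{-2}=1+\frac{\Gamma_c}{\pi v_J},\qquad \Gamma_c=2\Gamma_f-\Gamma_x .
\label{KG}
\end{equation}
The infrared logarithms of perturbation theory are those generated by Eq.~(\ref{RG}). They are absent when $\Gamma_x=0$, and they cancel in $\Gamma_c$. The two boundaries are thus the zeros of $\Gamma_x$ and $\Gamma_c$.

\subsection{Amplitudes to second order}

The Hartree energy is independent of momentum and is absorbed in the chemical potential. The propagator is $G(p,\nu)=1/(i\nu-\xi_p)$, with $\xi_p=p^2-k^2$ and occupation number $f_p=\Theta(-\xi_p)$. A diagram of order $m$ with $\lambda$ closed loops has the sign $(-1)^{m-1+\lambda}$. We calculate energy levels at fixed occupation numbers, so a particle-hole bubble of zero momentum vanishes. The frequency integrals are
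\begin{align}
\int\frac{d\omega}{2\pi}G(r,\omega)G(r',\nu-\omega)&=\frac{1-f_r-f_{r'}}{\xi_r+\xi_{r'}-i\nu},\label{f1}\\
\int\frac{d\omega}{2\pi}G(a,\omega)G(a',\omega-\nu)&=\frac{f_a-f_{a'}}{\xi_a-\xi_{a'}-i\nu},\label{f2}\\
\int\frac{d\nu}{2\pi}\frac{G(p,\nu)}{E-i\nu}&=\frac{\Theta(-\xi_pE)}{|\xi_p|+|E|}.\label{f3}
\end{align}

In first order $\Gamma_f=\Gamma_x=U_0$. In second order the particle-particle diagram contributes equally to both amplitudes. Using $U(q,-q)=U_0+2\xi_q$ and $\int dq\,\sgn\xi_q=-4k$, we obtain
\begin{equation}
-U_0\int\frac{dq}{2\pi}\frac{U(q,-q)}{2|\xi_q|}=\frac{2k}{\pi}U_0-U_0^2\,\Pi,\qquad
\Pi=\int\frac{dq}{4\pi|\xi_q|}.
\label{pp}
\end{equation}
The crossed diagram carries zero momentum in $\Gamma_x$ and vanishes there. In $\Gamma_f$ it carries momentum $2k$ and equals
\begin{equation}
\int_{-2k}^{2k}\frac{dx}{2\pi}\frac{(U_0-2kx)(U_0+2kx)}{4k|x|}=U_0^2\,\chi-\frac{2k^3}{\pi},\qquad
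\chi=\int_{-2k}^{2k}\frac{dx}{8\pi k|x|}.
\label{ph}
\end{equation}
The logarithms $\Pi$ and $\chi$ are cut off by the size of the ring. They are the same as in a gas with the constant vertex $U_0$, which we call the contact gas.

Equations (\ref{pp}) and (\ref{ph}) show that $\epsilon=O(k^3)$ on both boundaries. There the $U_0^2$ terms are $O(k^5)$, and the third-order diagrams may be evaluated at $\epsilon=0$. Wave-function renormalization changes $U_0$ by a relative amount $O(k^2)$ and can also be dropped.

\subsection{Amplitudes in third order}

Every third-order diagram is proportional to $k^4$. In this subsection we set $k=1$, so that $U(p,q)=-2(1+pq)$ and $U(1,-1)=0$.

Each diagram has one open up line and one open down line. A closed loop contains at least two vertices, so each open line visits either three vertices or one. Apart from self-energy insertions on the external legs, there are nine diagrams.

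In six of them both lines visit all three vertices. We number the vertices along the up line and label the diagram by the order in which the down line visits them. The orders 123 and 132 vanish, because both external electrons enter vertex 1. We call the order 213 diagram $C$ and the order 231 diagram $P$. The order 312 is the mirror image of $P$ and has the same value. The order 321 is the particle-hole ladder.

In two further diagrams, $V$ and its mirror image, one open line visits only the middle vertex of the other. The ninth diagram is the chain of two bubbles.

\emph{Ladder and bubble chain.} The ladder carries zero momentum in $\Gamma_x$, and the chain carries zero momentum in $\Gamma_f$. In each amplitude the surviving diagram is
\begin{align}
R&=\int_{-2}^{2}\!\int_{-2}^{2}\frac{dx\,dz}{4\pi^2}\,\frac{U(1,x-1)\,U(x+1,z-1)\,U(z+1,-1)}{16|x||z|}\nonumber\\
&=\frac1{8\pi^2}\int_{-2}^{2}\!\int_{-2}^{2} dx\,dz\,\sgn(xz)\,(xz-x+z)=\frac{2}{\pi^2}.
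\end{align}

\emph{Diagram $C$.} Both external electrons leave from the last vertex, so this diagram is also the same in $\Gamma_f$ and $\Gamma_x$. A particle-hole pair $(p,p')$ joins vertices 1 and 2, and the pair $(r,-r)$ enters vertex 3, with $p-p'=r+1$. The frequency integrals give
\begin{equation}
C=-\int\frac{dp\,dr}{4\pi^2}\,\frac{U(1,p')\,U(p,-1)\,U(r,-r)\,|f_p-f_{p'}|}{2|\xi_r|\,(|\xi_r|+|\xi_p-\xi_{p'}|)} .
\end{equation}
Put $Q=r+1$ and $m=(p+p')/2$. The last factor in the denominator is $|Q|(|Q-2|+2|m|)$, and $U(1,p')U(p,-1)=(Q-2)^2-4m^2$. Hence
\begin{equation}
C=-\frac1{\pi^2}\int dQ\,\sgn[Q(Q-2)]\int dm\,\frac{|Q-2|-2|m|}{4|Q|},
\end{equation}
where $\big|1-|Q|/2\big|<|m|<1+|Q|/2$. The integrand of the $Q$ integral equals $|Q|/2$ for $|Q|<2$ and $-2/Q$ for $|Q|>2$. The two tails cancel, and $C=-2/\pi^2$.

\emph{Diagram $P$ in $\Gamma_x$.} The two internal lines at vertex 1 have the same momentum $q$. A pair $(r,r')$ with $r+r'=q-1$ joins vertices 2 and 3. Let $\mathcal S$ be the region in which $q$ is occupied and both $r,r'$ are empty, or the reverse. The energy denominator is $\xi_r+\xi_{r'}-\xi_q=2D$, with $D=(r-q)(r+1)$. From Eq.~(\ref{f1}) and the derivative of Eq.~(\ref{f3}),
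\begin{equation}
P_x=\int_{\mathcal S}\frac{dq\,dr}{4\pi^2}\,\frac{U(1,q)\,U(q,-1)\,U(r,r')}{(2D)^2}.
\label{Px}
\end{equation}
Put $h=(1+q)/2$ and $s=(r-r')/2$. Then $D=s^2-h^2$ and $U(r,r')=2D-4(1-h)$. The region $\mathcal S$ consists of $|s|>2-h$ for $0<h<1$, and $|s|<2-h$ for $1<h<2$. With $\eta=\sgn(1-h)$ and $\ell=-\ln|1-h|$, the $s$ integrals over this region are
\begin{equation}
\int ds=-2\eta(2-h),\qquad \int\frac{ds}{D}=\frac{\eta\ell}{h},\qquad
\int\frac{ds}{D^2}=\eta\Big[\frac{2-h}{4h^2(1-h)}-\frac{\ell}{2h^3}\Big].
\label{sint}
\end{equation}
Combining $h$ with $2-h$ and substituting $z=(1-h)^2$, we find
\begin{align}
P_x&=\frac4{\pi^2}\int_0^2dh\,|1-h|\Big[\ell+\frac{(1-h)\ell}{h^2}-\frac{2-h}{2h}\Big]\nonumber\\
&=\frac2{\pi^2}\int_0^1dz\Big[-\ln z-\frac{2z\ln z}{(1-z)^2}-\frac{1+z}{1-z}\Big]=\frac8{\pi^2}-\frac23 .
\end{align}
The last step uses an integration by parts and $\int_0^1dz\,\ln z/(1-z)=-\pi^2/6$.

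\emph{Diagram $P$ in $\Gamma_f$.} The internal lines at vertex 1 now have momenta $x\pm1$. Vertices 1 and 2 give $U(1,x-1)U(x+1,-1)=-4x^2$, and
\begin{equation}
G(x+1,\nu)\,G(x-1,\nu)=\frac{G(x+1,\nu)-G(x-1,\nu)}{4x}.
\label{pf}
\end{equation}
The two terms contribute equally, by reflection. Setting $q=x+1$ in the first and using Eq.~(\ref{sint}),
\begin{align}
P_f&=2\int_{\mathcal S}\frac{dq\,dr}{4\pi^2}\,\frac{(1-q)\,U(r,r')}{2D}
=-\frac4{\pi^2}\int_0^2dh\,|1-h|\Big[2-h+\frac{(1-h)\ell}{h}\Big]\nonumber\\
&=-\frac4{\pi^2}\Big[1-\frac12\int_0^1dz\,\frac{z\ln z}{1-z}\Big]=-\frac2{\pi^2}-\frac13 .
\end{align}

\emph{Diagram $V$ in $\Gamma_f$.} The down electron creates an up-spin particle-hole pair, meets the external up electron, and reabsorbs the pair. The frequency integrals give Eq.~(\ref{Px}) with $U(1,r)$ in place of $U(1,q)$. The rest of the integrand is symmetric in $r$ and $r'$, and $U(1,r)+U(1,r')=U(1,q)$. Hence $V_f=P_x/2$.

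\emph{Diagram $V$ in $\Gamma_x$.} At the middle vertex the down momentum changes from $x-1$ to $x+1$. The closed loop carries momenta $a$ and $a'=a-x$. The vertices give
\begin{equation}
U(1,x-1)\,U(a,-1)\,U(a',x+1)=-8xF,\qquad F=(1-a)\,[1+a'(1+x)].
\end{equation}
We apply Eqs.~(\ref{f2}), (\ref{pf}), and (\ref{f3}). The energy denominators are $\xi_{x\pm1}-\xi_a+\xi_{a'}=\pm2x(1\mp a')$, so that
\begin{equation}
V_x=\frac1{4\pi^2}\int\frac{dx}{x}\Big[\int_{M_+}\frac{F\,da'}{1-a'}+\int_{M_-}\frac{F\,da'}{1+a'}\Big].
\end{equation}
On $M_\pm$ exactly one of $a,a'$ is occupied, and $\xi_{x\pm1}$ has the sign opposite to $\xi_a-\xi_{a'}$.

For $|x|<2$, $M_\pm$ is the interval between $\mp1$ and $\mp1-x$. The bracket then equals
\begin{equation}
|x|\,\big[(2-x)\ln(1-x/2)-(2+x)\ln(1+x/2)\big],
\end{equation}
and this range contributes $4-16\ln2$ to $4\pi^2V_x$.

For $|x|>2$ both regions are $|a|<1$, and the combined integrand is
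\begin{equation}
\frac{2F}{x(1-a'^2)}=\frac2x-\frac{1+a}{x+1-a}+\frac{1-a}{x-1-a}.
\end{equation}
Integrating over $x$ first, we obtain
\begin{equation}
2\int_{-1}^1da\,(1-a)\ln\frac{3+a}{1-a}=16\ln2-8 .
\end{equation}
The logarithms cancel between the two ranges, and $V_x=-1/\pi^2$.

In each amplitude the third-order term is $R+C+2P+2V$. The values are collected in Table~\ref{tab1}. Restoring $k$, we have for $\epsilon=O(k^3)$
\begin{align}
\Gamma_x&=-2\epsilon\Big(1+\frac{2k}{\pi}\Big)+\Big(\frac{14}{\pi^2}-\frac43\Big)k^4+O(k^5),\label{Gx}\\
\Gamma_f&=-2\epsilon\Big(1+\frac{2k}{\pi}\Big)-\frac{2k^3}{\pi}+\Big(\frac{4}{\pi^2}-\frac43\Big)k^4+O(k^5),\label{Gf}\\
\Gamma_c&=-2\epsilon\Big(1+\frac{2k}{\pi}\Big)-\frac{4k^3}{\pi}-\Big(\frac{6}{\pi^2}+\frac43\Big)k^4+O(k^5).\label{Gc}
\end{align}

\subsection{Correlation exponent}

We now evaluate Eq.~(\ref{KG}) in the whole range $\epsilon=O(k^2)$. If the Fermi sea is displaced by a momentum $p_0$, the energy per site to first order in $U$ is
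\begin{equation}
e=\frac2\pi\Big(\frac{k^3}3+kp_0^2\Big)-\frac{2k^2}{\pi^2}\,(\epsilon+k^2+p_0^2).
\end{equation}
It follows that $v_J=(\pi/2)\,\partial^2e/\partial p_0^2=2k(1-k/\pi)+O(k^3)$.

The $U_0^2$ term in $\Gamma_c$ is that of the contact gas. The second-order energy density of that gas is $-U_0^2n/48$~\cite{MR}, which is linear in $n$ and, by Galilean invariance, independent of $p_0$. It therefore contributes to neither $v_N$ nor $v_J$. Equation (\ref{Gc}) thus holds through order $k^3$ in the whole range, and we obtain
\begin{equation}
K_\rho^{-2}=1-\frac{\epsilon}{\pi k}\Big(1+\frac{3k}{\pi}\Big)-\frac{2k^2}{\pi^2}+O(k^3).
\label{K}
\end{equation}

At $J=2t$ this reads $K_\rho^{-2}=1+n/2+n^2/4+O(n^3)$. Even at quarter filling it gives $K_\rho=0.87$, against the exact value $0.85$~\cite{KY,KOI}. At $n=0.2$ it gives $0.95$, within the variational estimate $0.97\pm0.06$~\cite{KOI}.

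\subsection{Phase diagram}

We set $\Gamma_x=0$ in Eq.~(\ref{Gx}) and $\Gamma_c=0$ in Eq.~(\ref{Gc}), and use $2/\cos k=2+k^2+5k^4/12+O(k^6)$. The two boundaries are
\begin{align}
\frac{J_s}{t}&=2+k^2+\Big(\frac7{\pi^2}-\frac14\Big)k^4+O(k^5),\label{Js}\\
\frac{J_K}{t}&=2+k^2-\frac{2k^3}{\pi}+\Big(\frac1{\pi^2}-\frac14\Big)k^4+O(k^5).\label{JK}
\end{align}
The common term $k^2$ is a two-electron effect: it makes the singlet phase shift (\ref{shift}) vanish at the Fermi momenta. The cubic term appears only in $J_K$, because the crossed diagram (\ref{ph}) contributes only to forward scattering. The difference is
\begin{equation}
\frac{J_s-J_K}{t}=\frac{\pi^2n^3}{4}\Big(1+\frac{3n}{2}\Big)+O(n^5).
\label{width}
\end{equation}

Since this is positive, at every sufficiently small density the system passes through three phases as $J$ increases. It is a repulsive TLL for $J<J_K$, a gapless liquid with dominant pairing correlations for $J_K<J<J_s$, and a Luther-Emery liquid for $J>J_s$. Values of the boundaries are listed in Table~\ref{tab2}. On the upper boundary $\Gamma_c=-4k^3/\pi-20k^4/\pi^2$, and Eq.~(\ref{KG}) gives
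\begin{equation}
K_\rho(J_s)=1+\frac{n^2}{4}(1+3n)+O(n^4).
\end{equation}

Finally, we determine the gap for fixed $\epsilon/k^2>0$ and $k\to0$. By Eq.~(\ref{RG}), the singlet-triplet gap is proportional to $v_sk\,|y|^{1/2}e^{-1/|y|}$, where $y$ is taken at a scale proportional to $k$. The constant can be fixed by comparison with an integrable model, an idea due to Larkin and Sak~\cite{LS}. We compare with the contact gas, whose gap is known from the Bethe ansatz~\cite{KO,FRZ}:
\begin{equation}
\Delta_s^{\rm c}\simeq\frac{16k^2}{\pi}\sqrt{\frac{\gamma}{\pi}}\;e^{-\pi^2/2\gamma},\qquad
\gamma=\frac{|U_0|}{2n}\simeq\frac{\epsilon}{n}\ll1 .
\end{equation}

Because $1/|y|$ is of order $1/k$, we need the ratio of the two couplings through relative order $k$. Equation (\ref{pp}) gives $\Gamma_x=\Gamma_x^{\rm c}\,[1+2k/\pi+O(k^2)]$. To first order the spin velocity is $v_s=2k-U(k,k)/2\pi$, and $U(k,k)=U_0-4k^2$. Hence $v_s=v_s^{\rm c}\,[1+k/\pi+O(k^2)]$, and
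\begin{equation}
y=y^{\rm c}\,[1+k/\pi+O(k^2)].
\end{equation}
Since $|y^{\rm c}|\simeq\epsilon/\pi k$, the exponent $1/|y|$ is smaller than $1/|y^{\rm c}|$ by $k^2/\epsilon+o(1)$. The spin gap of the $t$-$J$ model is therefore
\begin{equation}
\Delta_s=\frac{8\sqrt2}{\pi}\,t\,k^{3/2}\epsilon^{1/2}\exp\Big(-\frac{\pi k-k^2}{\epsilon}\Big)\,[1+o(1)].
\label{gap}
\end{equation}
To this accuracy $\epsilon$ may be replaced by $(J-J_s)/t$. Equation (\ref{gap}) then supplies both constants left undetermined in the form $\sqrt{J-J_s}\,\exp[-{\rm const}/(J-J_s)]$ of Ref.~\cite{NNK}.

\section{SUMMARY AND DISCUSSION}

We have shown that the dilute 1D $t$-$J$ model near $J=2t$ is equivalent to a weakly interacting Fermi gas with the vertex (\ref{U}). Third-order perturbation theory for this gas gives the onset of the spin gap and the line $K_\rho=1$ through order $n^4$. The two lines touch at $n=0$ but are distinct at every small positive density. The exponent and the gap have been obtained in closed form in the same region.

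These results can be compared with the trial functions of Ref.~\cite{KOI}. At $n=0.2$, Eq.~(\ref{Js}) gives $J_s\approx2.10t$, and the last term retained contributes only $0.004t$. The variational boundary at this density is $2.8t$. Equation (\ref{gap}) indicates why an energy comparison places the boundary too high. The energy gained by opening the gap is of order $\Delta_s^2/v_s$ per site, which near $J_s$ is far smaller than the error of either trial function. The weakness of the vertex (\ref{U}) also accounts, at low density, for the accuracy of the Gutzwiller function at $J=2t$~\cite{YO}.

The DMRG boundary was defined by the condition $\Delta_s>10^{-4}t$~\cite{MMM}. At $n=0.2$ and $J=2.2t$, the leading term of Eq.~(\ref{gap}) is about $2\times10^{-5}t$. This point lies inside the spin-gap phase and yet fails that condition. Our results thus support the explanation given in Ref.~\cite{NNK}, that a direct search for the gap underestimates the phase, and they make it quantitative.

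The expansion is limited to low density and to $J$ near $2t$. It says nothing about phase separation, or about whether the spin gap survives near half filling. The next order in $n$ would require fourth-order diagrams and the subleading three-body vertices. The method should carry over to chains with further-neighbor hopping or exchange, wherever the singlet scattering at the bottom of the band becomes weak.

\begin{table}[h]
\caption{Third-order diagrams at $\epsilon=0$, in units of $tk^4$.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & $R$ & $C$ & $P$ & $V$ & $R+C+2P+2V$\\ \hline
$\Gamma_x$ & $2/\pi^2$ & $-2/\pi^2$ & $8/\pi^2-2/3$ & $-1/\pi^2$ & $14/\pi^2-4/3$\\
$\Gamma_f$ & $2/\pi^2$ & $-2/\pi^2$ & $-2/\pi^2-1/3$ & $4/\pi^2-1/3$ & $4/\pi^2-4/3$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Phase boundaries given by Eqs.~(\ref{Js}) and (\ref{JK}), truncated after the $k^4$ term.}
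\label{tab2}
\begin{ruledtabular}
\begin{tabular}{ccc}
$n$ & $J_K/t$ & $J_s/t$\\ \hline
0.1 & 2.022 & 2.025\\
0.2 & 2.078 & 2.103\\
0.3 & 2.148 & 2.245
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
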